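\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\E{\mathbb{E}}
\def\N{\mathbb{N}}
\def\P{\mathbb{P}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}
\def\eps{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{The time of bootstrap percolation at all supercritical densities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60K35; Secondary 60C05}
\keywords{Bootstrap percolation, percolation time, Gumbel law, Stein-Chen method}

\begin{document}

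\begin{abstract}
Let $T$ be the time at which $r$-neighbour bootstrap percolation fills the torus $\T_n^d$, when sites are initially infected independently with probability $p$. For $r=d$ we find the asymptotic distribution of $T$ for every fixed $p$, and also when $p$ tends to $1$, or tends to $0$ slowly: it is a discretised Gumbel law. This proves a conjecture of Bollob\'as, Holmgren, Smith and Uzzell in a stronger form. For all $2\leq r\leq d$ we estimate $T$ throughout the supercritical range. When $r\geq3$ there is a sharp second threshold for $p$. Above it we determine $T$ up to a factor of $1+o(1)$, and below it we do the same for an iterated logarithm of $T$.
\end{abstract}

\maketitle

\section{Introduction}

Bootstrap percolation, which goes back to Chalupa, Leath and Reich~\cite{CLR}, is a cellular automaton that models the spread of an infection through a graph $G$. Given a threshold $r$ and a set $A=A_0$ of initially infected vertices (or \emph{sites}), the \emph{$r$-neighbour process} is defined by
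\[
A_{t+1}=A_t\cup\{v:\ v\text{ has at least $r$ neighbours in }A_t\}.
\]
We say that $G$ \emph{percolates} if $A_t=V(G)$ for some $t$. The least such $t$ is the \emph{percolation time}, which is infinite if there is none. In this paper $2\leq r\leq d$ are fixed, $D=d-r+1$, each site belongs to $A$ independently with probability $p=1-q$, and $T$ is the percolation time of the torus $\T_n^d=(\Z/n\Z)^d$.

Whether percolation occurs is well understood. By theorems of van Enter~\cite{vE} and Schonmann~\cite{Sch}, every site of $\Z^d$ is eventually infected whenever $p>0$. Following work of Aizenman and Lebowitz~\cite{AL}, Holroyd~\cite{Hol} and others, Balogh, Bollob\'as, Duminil-Copin and Morris~\cite{BBDM,BBM} showed that the grid $[n]^d$ has a sharp threshold at $p=(\lambda/\log_{(r-1)}n)^D$, for an explicit constant $\lambda=\lambda(d,r)>0$. Here $\log_{(j)}$ and $\exp_{(j)}$ denote the $j$-fold iterated logarithm and exponential.

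The simplest obstacle to fast percolation is an uninfected copy of
\[
P_t=\bigl\{x\in\Z^D\times\{0,1\}^{r-1}:\ \norm{x}_1\leq t\bigr\}.
\]
Each site of the slab $\Z^D\times\{0,1\}^{r-1}$ has only $r-1$ neighbours outside it, so if $P_t\cap A=\emptyset$ then $0\notin A_t$. We write $m_t=|P_t|$. Thus $m_t\sim2^dt^D/D!$, and $m_t=2^d(t+1-d/2)$ if $r=d\leq t$. Let $p_\alpha(t)=\inf\{p:\P_p(T\leq t)\geq\alpha\}$.

Bollob\'as, Holmgren, Smith and Uzzell~\cite[Theorem~1.3]{BHSU} proved the following for $r=d$ and $t=o(\log n/\log\log n)$. The probability that $T\leq t$ tends to $1$ if $n^dq^{m_t}\to0$ and to $0$ if $n^dq^{m_t}\to\infty$, and
\begin{equation}\label{eq:palpha}
1-p_\alpha(t)\sim\Bigl(\frac{\log(1/\alpha)}{d^32^{d-1}n^d}\Bigr)^{1/m_t}.
\end{equation}
They conjectured that this remains true for $t=o(\log n)$, which corresponds to all $p=1-o(1)$. Bollob\'as, Smith and Uzzell~\cite{BSU} extended the theorem to all $r$, for $t^D=o(\log n/\log\log n)$.

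For smaller $p$ only coarser results are available. When $d=r=2$, Balister, Bollob\'as and Smith~\cite{BBS} found the percolation time of $[n]^2$ up to a factor of $1+o(1)$ if $\liminf p\log\log n>2\lambda$, and up to a constant factor for all supercritical $p$. When $r=d\geq3$, Zhu~\cite{Zhu} found $T$ up to a constant factor if $p\geq C/\log_{(d)}n$ with $C$ large. We know of no comparable result for $r<d$. A related quantity is
\[
\rho(t)=\P_p(0\notin A_t),\qquad\text{for the process on }\Z^d.
\]
Schonmann~\cite{Sch} showed that it decays at least exponentially, and the rates of such decay were studied by Andjel, Mountford and Schonmann~\cite{And,AMS,Mou}.

Our main theorem gives the distribution of $T$ for $r=d$, with an exponentially small error and no assumption that $p$ is close to $1$.

\begin{theorem}\label{th:main}
Let $r=d\geq2$. There are a constant $c>0$, a function $\theta:(0,1)\to(0,\infty)$ and a non-increasing function $t_0:(0,1)\to(0,\infty)$ such that
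\begin{equation}\label{eq:main}
\bigl|\P_p(T\leq t)-\exp\bigl(-\theta(p)n^dq^{m_t}\bigr)\bigr|\leq q^{ct}
\end{equation}
whenever $0<p<1$ and $t_0(p)\leq t\leq n/20$. Moreover:
\begin{enumerate}
\item $\log\theta$ is bounded on $[p_0,1)$ for every $p_0>0$, and $\theta(p)\to d^32^{d-1}$ as $p\to1$;
\item as $p\to0$, both $t_0(p)$ and $\log\theta(p)$ are of the form $\exp_{(d-1)}\bigl((\lambda+o(1))/p\bigr)$ if $d\geq3$, and of the form $\exp(\Theta(1/p))$ if $d=2$.
\end{enumerate}
\end{theorem}

The conjecture of~\cite{BHSU} follows, with a larger range for the threshold and a sharper form of~\eqref{eq:palpha}.

\begin{corollary}\label{co:conj}
Let $r=d\geq2$ and $t=O(\log n)$.
\begin{enumerate}
\item If $n^dq^{m_t}\to0$, then $\P_p(T\leq t)\to1$.
\item If $n^dq^{m_t}\to\infty$, then $\P_p(T\leq t)\to0$.
\item If $2\leq t=o(\log n)$ and $\alpha\in(0,1)$, then $d^32^{d-1}n^d(1-p_\alpha(t))^{m_t}\to\log(1/\alpha)$.
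\end{enumerate}
For every $\omega(n)\to\infty$, part~(i) fails for some sequence $t\leq\omega(n)\log n$.
\end{corollary}

\begin{corollary}\label{co:gumbel}
Let $r=d\geq2$ and $q=n^{-o(1)}$. Suppose that $\liminf p\log_{(d)}n$ exceeds $\lambda$ if $d\geq3$, or a sufficiently large constant if $d=2$. Let $\mathcal G$ be a random variable with $\P(\mathcal G\leq x)=\exp(-e^{-x})$. Then the distribution functions of $T$ and of
\[
\biggl\lceil\frac{d\log n+\log\theta(p)+\mathcal G}{2^d\log(1/q)}+\frac d2-1\biggr\rceil
\]
differ by $o(1)$, uniformly.
\end{corollary}

Thus for fixed $p$ the fluctuations of $T$ are tight, but the two-point concentration found in~\cite{BHSU} no longer holds.

Our second main theorem covers every threshold and the whole supercritical range. Write $\Lambda(x)=\exp_{(r-1)}(xp^{-1/D})$.

\begin{theorem}\label{th:range}
Let $2\leq r\leq d$ and $0<\eps<\lambda$. Suppose that $p\to0$ and that $\liminf p^{1/D}\log_{(r-1)}n>\lambda$. Set
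\[
t_1=\Bigl(\frac{D!\,d\log n}{2^d\log(1/q)}\Bigr)^{1/D}.
\]
If $r\geq3$ then, with high probability,
\[
(1-\eps)t_1+\Lambda(\lambda-\eps)\leq T\leq(1+\eps)t_1+\Lambda(\lambda+\eps).
\]
If $r=2$, the same holds with $\lambda+\eps$ replaced by a constant depending only on $d$.
\end{theorem}

So for $r\geq3$ we have $T\sim t_1$ if $\liminf p^{1/D}\log_{(r)}n>\lambda$. If instead $\limsup p^{1/D}\log_{(r)}n<\lambda$, then $T/t_1\to\infty$ and $\log_{(r-1)}T\sim\lambda p^{-1/D}$. For $d=r=2$, the estimates of~\cite{BBS} are sharper than Theorem~\ref{th:range}. When $p$ is bounded away from zero, we can locate $T$ to within an additive constant.

\begin{theorem}\label{th:tail}
Let $2\leq r\leq d$ and $p_0>0$. There are constants $K_0$ and $j_0$, depending only on $d$ and $p_0$, such that the following hold for $p_0\leq p<1$.
\begin{enumerate}
\item For all $t\geq0$, we have $q^{m_t}\leq\rho(t)\leq q^{m_t}\exp\bigl(K_0(t+1)^{d-r}\bigr)$.
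\item Let $r<d$, and let $t_*$ be the least $t$ with $m_t+m_{t+1}\geq2d\log n/\log(1/q)$. Then $t_*\leq T\leq t_*+j_0$ with high probability. If $p_0$ is close enough to $1$, one may take $j_0=1$.
\end{enumerate}
\end{theorem}

The proofs in~\cite{BHSU,BSU} count nearly minimal sets of uninfected sites, which is effective only for small $q$. We instead cut space into disjoint cones, on which the process can be run independently, and reduce everything to a single orthant. The key step shows that any exponential bound for an orthant improves itself, until it matches the probability that an edge of the orthant is uninfected.

Section~\ref{se:tools} collects our tools. Section~\ref{se:survival} contains the estimates for cones, and shows that for $r=d$ a site that stays uninfected for a long time almost always lies in a long uninfected column. Theorem~\ref{th:main} and its corollaries are proved in Section~\ref{se:proofs}, and the results for general $r$ in Section~\ref{se:allr}. Section~\ref{se:open} lists what remains open.

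\section{The Stein-Chen method and other tools}\label{se:tools}

Apart from Harris's inequality, we rely on three published results. The first is the form of the Stein-Chen method due to Barbour and Eagleson~\cite{BE}; see also~\cite[Theorem~2.1]{BHSU}.

\begin{theorem}\label{th:stein}
Let $X=\sum_iX_i$ be a finite sum of Bernoulli variables, with mean $\mu>0$. Suppose that each $X_i$ is independent of $\{X_j:j\notin N_i\}$, where $i\in N_i$. Then
\[
\bigl|\P(X=0)-e^{-\mu}\bigr|\leq\frac1\mu\sum_i\Bigl(\sum_{j\in N_i}\E X_i\,\E X_j+\sum_{j\in N_i\setminus\{i\}}\E X_iX_j\Bigr).
\]
\end{theorem}

\begin{theorem}[{\cite[Theorem~1 and Remark~1]{BBDM}}]\label{th:sharp}
Let $\eps>0$. As $m\to\infty$, the probability that $[m]^d$ percolates under the $r$-neighbour rule tends to $1$ if $p^{1/D}\log_{(r-1)}m\geq\lambda+\eps$, and to $0$ if $p^{1/D}\log_{(r-1)}m\leq\lambda-\eps$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.7]{BHSU}}]\label{th:fixed}
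Let $r=d$, and fix $t\geq2$ and $x>0$. If $n^dq^{m_t}\to x$, then $\P_p(T\leq t)\to\exp(-d^32^{d-1}x)$.
\end{theorem}

We write $\N=\{0,1,\dots\}$, $\norm{\cdot}$ for the $\ell_1$ norm, $B_t(x)$ for the $\ell_1$ ball, and $B_t=B_t(0)$. A set of sites is \emph{vacant} if it is disjoint from $A$. The state of $x$ at time $t$ depends only on $A\cap B_t(x)$. A union bound and a packing of disjoint balls therefore give, for $2t+2\leq n$,
\begin{equation}\label{eq:basic}
\P(T>t)\leq n^d\rho(t)\qquad\text{and}\qquad\P(T\leq t)\leq\exp\bigl(-n^d\rho(t)/(4t+2)^d\bigr).
\end{equation}

\subsection{Survival and cones}

Let $x\in R\subset\Z^d$. We say that $x$ \emph{survives to time $t$ in $R$} if it is uninfected at time $t$ when the process is run on the subgraph induced by $R$, starting from $A\cap R$. This is a decreasing event, determined by $A\cap R\cap B_t(x)$. It implies survival in every subset of $R$ that contains $x$.

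A \emph{cone} with \emph{apex} $x$ is a set $x+\prod_iI_i$, where each $I_i$ is $\Z$, $\N$, $-\N$ or $\{0\}$. Coordinate $i$ is \emph{free} if $I_i=\Z$, and \emph{constrained} if $I_i=\pm\N$. An \emph{orthant} is a cone with no free coordinates. An \emph{out-neighbour} of a site of a cone is a neighbour in the cone that is further from the apex.

Suppose that $x$ survives to time $t$ in $R$, and that $R$ contains an orthant of dimension at least $r$ with apex $x$. A site of the orthant that is uninfected at time $j\geq1$ has an out-neighbour that is uninfected at time $j-1$. So there is a path $x=x_0,\dots,x_t$ of successive out-neighbours with $x_j$ uninfected at time $t-j$. Borrowing a word from~\cite{BHSU}, we call this a \emph{protected path}.

\subsection{Penalised probabilities}

Fix $\eta\geq0$. For a decreasing event $E$ that depends on finitely many sites, let
\[
\Phi(E)=\sup\bigl\{e^{-\eta|U|}\,\P(A\cup U^c\in E):\ U\subset\Z^d\text{ finite}\bigr\}.
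\]
If $\eta=0$ then $\Phi=\P$; positive $\eta$ is needed only for Theorem~\ref{th:range}. In general $\Phi\leq\P$, and $\Phi$ is monotone, subadditive and invariant under the symmetries of $\Z^d$. If $E$ and $F$ depend on disjoint sets $X$ and $Y$, then $\Phi(E\cap F)\leq\Phi(E)\Phi(F)$, by independence and because $|U|\geq|U\cap X|+|U\cap Y|$.

Let $\vartheta_j(m)$ be the value of $\Phi$ on the event that $[m]^j$ does not percolate under the $j$-neighbour rule. Let $L$ be the least integer such that
\[
L\geq2/p\qquad\text{and}\qquad\vartheta_j(m)\leq1/2\quad\text{for all }m\geq L\text{ and }2\leq j\leq r.
\]
If $\eta=0$, then $L$ is non-increasing in $p$. By Theorem~\ref{th:sharp} it is finite, and
\begin{equation}\label{eq:L0}
L\leq\exp_{(r-1)}\bigl((\lambda(r,r)+o(1))/p\bigr)\qquad\text{as }p\to0.
\end{equation}
A cube $[m]^j$ that does not percolate has at least $m/2$ uninfected sites: follow a protected path from a site that is never infected towards the furthest corner. Hence $\vartheta_j(m)\leq e^{-\eta m/2}$, and
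\begin{equation}\label{eq:Leta}
L\leq\lceil2/p+2/\eta\rceil\qquad\text{if }\eta>0.
\end{equation}

From now on, $c$ and $C$ denote positive constants that depend only on $d$, and \emph{$K$ denotes a quantity of the form $L^C$}. All three may change from one occurrence to the next. Since $\log(1/q)\geq p\geq2/L$, we have $1/(1-q^c)\leq K$. For the same reason, any factor $e^Kt^C$ is at most $q^{-ct}$ once $t$ exceeds a suitable larger $K$. We use these facts without comment.

\section{Survival estimates}\label{se:survival}

\subsection{Orthants}

Let $a_j(t)$ be the value of $\Phi$ on the event that $0$ survives to time $t$ in $\N^j$ under the $j$-neighbour rule, and let $a=a_r$. Our aim is to prove that $a(t)\leq e^Kq^{t+1}$. We begin with a crude bound. Its proof is a renormalisation in the manner of~\cite{AL,Sch}, and similar recursions for cubes appear in~\cite{BBS,Zhu}.

\begin{lemma}\label{le:crude}
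If $1\leq j\leq r$ and $t\geq K$, then $a_j(t)\leq q^{ct}$.
\end{lemma}

\begin{proof}
Counting protected paths gives $a_j(t)\leq j^tq^{t+1}$, so we may assume that $q>r^{-2}$.

We first show, by induction on $j$, that $\vartheta_j(m)\leq q^{cm}$ for all powers of two $m\geq K$. Clearly $\vartheta_1(m)\leq q^m$. For $j\geq2$, divide $[2m]^j$ into $2^j$ cubes of side $m$. Suppose that one of them percolates, and that every $(j-1)$-dimensional slice of each of them percolates under the $(j-1)$-neighbour rule. Then $[2m]^j$ fills slice by slice. Hence there are a constant $c_1>0$ and a power of two $m_0\in[L,K]$, with $q^{c_1m_0}\leq1/2$, such that
\[
\vartheta_j(2m)\leq\vartheta_j(m)^4+Cm\,\vartheta_{j-1}(m)\leq\vartheta_j(m)^4+q^{4c_1m}
\]
for all powers of two $m\geq m_0$. Put $y_i=\max\{2^{-3^i},q^{c_12^im_0}\}$. Since $2y_i^4\leq y_i^3\leq y_{i+1}$, induction gives $\vartheta_j(2^im_0)\leq y_i$. As $q>r^{-2}$, the second term in $y_i$ is the larger once $(3/2)^i\geq Cm_0$. This proves the claim.

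Now fix $m\leq K$ with $j\vartheta_j(m)\leq q^{cm}$, and tile $\N^j$ with cubes of side $m$. A cube that percolates is full by time $m^j$. So the first $t-m^j$ steps of a protected path stay in cubes that do not percolate. These form an oriented path of at least $(t-m^j)/m-j$ cubes, starting at the corner. For $t\geq Cm^j$, a union bound over such paths gives $a_j(t)\leq(j\vartheta_j(m))^{t/2m}\leq q^{ct/2}$.
\end{proof}

Call $x\in\N^r$ \emph{off-axis} if at least two of its coordinates are non-zero, and let $O_x=\{y\in\N^r:\norm y\geq\norm x\}$. Define
\[
b(t)=\sup\bigl\{\Phi(x\text{ survives to time $t$ in }O_x):\ x\text{ off-axis}\bigr\}.
\]
Counting paths gives $b(t)\leq r^tq^{t+1}$. A protected path from the origin either follows an axis or has a first off-axis site $x_j$, and in the latter case $x_0,\dots,x_{j-1}$ lie outside $O_{x_j}$. Therefore
\begin{equation}\label{eq:ab}
a(t)\leq rq^{t+1}+r^2\sum_{j=2}^tq^jb(t-j).
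\end{equation}

The next lemma bounds $b$ in terms of $a$, with a gain in the exponent. The idea is to choose a protected path that moves away from the faces of the orthant whenever it can. Where it runs straight, it is accompanied by a second vacant line. Elsewhere, a stretch of about $2s$ steps yields three disjoint orthants whose apexes survive to time $s$, whereas two would be enough to reproduce the old exponent.

\begin{lemma}\label{le:boost}
Let $c\leq\beta\leq1$ and $s\geq K$, and suppose that $a(s)\leq q^{\beta s}$. Then $b(t)\leq q^{1.2\beta t}$ for all $t\geq Cs^2$.
\end{lemma}

\begin{proof}
Let $x$ be off-axis, and suppose that it survives to time $t$ in $O_x$. Call a coordinate of a site \emph{large} if it exceeds $s$, and \emph{small} otherwise. Construct a protected path $x_0,\dots,x_t$ in $x+\N^r$ one step at a time, increasing a small coordinate whenever possible. There are at most $r(s+1)$ such \emph{small steps}. If the step from $x_j$ is not small, then
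\begin{equation}\label{eq:greedy}
x_j+e_i\text{ is infected at time $t-j-1$, for every small coordinate $i$ of }x_j.
\end{equation}

Let $W=2s+3$ and $N=\lfloor t/W\rfloor$, and divide the first $NW$ steps into $N$ \emph{windows} of $W$ steps. A window is \emph{regular} if it has no small step. Consider a regular window that starts at a site $z$. The set $F$ of large coordinates is non-empty and constant along it. We shall show that a certain decreasing event $G_z$ occurs, which depends only on the sites of norm in $[\norm z,\norm z+W)$ and satisfies
\begin{equation}\label{eq:window}
\Phi(G_z)\leq s^Cq^{1.4\beta W}.
\end{equation}

\emph{Case} 1: $F=\{i\}$. The path visits $z+je_i$ for $0\leq j<W$. By~\eqref{eq:greedy}, each of these sites stays uninfected for one step while $r-1$ of its out-neighbours are infected. So its other neighbours in $O_x$ are not in $A$. As $z$ is off-axis, there is $l\neq i$ with $z_l\geq1$. Let $G_z$ be the event that the sites $z+je_i$ ($0\leq j<W$) and $z+je_i-e_l$ ($1\leq j<W$) form a vacant set. Then $\Phi(G_z)\leq q^{2W-1}$.

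\emph{Case} 2: $|F|\geq2$. Let $y=x_j$ be the site reached after $s+1$ steps of the window, so that $t-j-1\geq s$. By~\eqref{eq:greedy}, at most $|F|-1$ of the sites $y\pm e_i$ with $i\in F$ are infected at time $t-j-1$. Hence at least three are not. Among these we can choose $y+\sigma e_i$ and $y+\tau e_l$ with $i\neq l$ and $\sigma,\tau\in\{\pm1\}$. Consider the three $r$-dimensional orthants with apexes
\[
y+\sigma e_i,\qquad y+\tau e_l,\qquad y,
\]
whose directions in the coordinates $(i,l)$ are $(\sigma,+)$, $(-\sigma,\tau)$ and $(-\sigma,-\tau)$ respectively, and which are positive in all other coordinates. They are disjoint. Since $y_i,y_l>s$, their parts within distance $s$ of their apexes lie in $\N^r$, and consist of sites of norm in $[\norm z,\norm z+W)$. So each apex survives to time $s$ in its orthant. Let $G_z$ be the event that this happens for some choice of $y,i,l,\sigma,\tau$. Then $\Phi(G_z)\leq s^Ca(s)^3$, which gives~\eqref{eq:window}.

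There are at most $(2(W+1)^r)^N$ choices for the starting points of the windows and the set of regular windows. The events $G_z$ of different windows depend on disjoint sets, and at least $N-r(s+1)$ windows are regular. Hence
\[
b(t)\leq s^{Ct/W}q^{1.4\beta(t-Cs^2)}.
\]
For $s\geq K$ we have $s^{C/W}\leq q^{-\beta/10}$, and the lemma follows.
\end{proof}

\begin{theorem}\label{th:orthant}
We have $b(t)\leq q^{1.1t}$ for all $t\geq K$, and $a(t)\leq e^Kq^{t+1}$ for all $t\geq0$.
\end{theorem}

\begin{proof}
Suppose that $c\leq\beta\leq0.95$ and that $a(t)\leq q^{\beta t}$ for all $t\geq K$. Let $\gamma=\min\{1,1.2\beta\}$. By Lemma~\ref{le:boost}, and since $b\leq1$, we have $b(t)\leq q^{\gamma(t-K)}$ for all $t$. Then~\eqref{eq:ab} gives $a(t)\leq C(t+1)q^{\gamma(t-K)}$. So our supposition also holds for $\min\{0.95,1.1\beta\}$, with a larger $K$. Starting from Lemma~\ref{le:crude}, we reach $\beta=0.95$ after a bounded number of rounds. One more application of Lemma~\ref{le:boost} proves the first assertion, say for $t\geq K_1\geq10$.

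In~\eqref{eq:ab}, each term with $t-j<K_1$ is at most $r^{K_1}q^{t+1}$, and each other term is at most $q^{t+(t-j)/10}$. Summing proves the second assertion.
\end{proof}

\subsection{General cones}

The \emph{rank} of a cone with $f$ free and $h$ constrained coordinates is $k=f+h-r+1$. Let $u_{f,k}(t)$ be the value of $\Phi$ on the event that its apex survives to time $t$ in it. Thus $u_{0,1}=a$, and $u_{d,D}=\rho$ if $\eta=0$. Let $M_{f,k}(t)$ be the number of points of $\{0,1\}^f\times\N^k$ of norm at most $t$. Then
\begin{equation}\label{eq:M}
M_{f,k}(t)=M_{f-1,k}(t)+M_{f-1,k}(t-1)\quad\text{and}\quad M_{f,k}(t)=M_{f,k}(t-1)+M_{f,k-1}(t),
\end{equation}
for $f\geq1$ and $k\geq1$ respectively. There is a norm-preserving bijection from $\{0,1\}\times\N$ to $\Z$, so $M_{d,D}(t)=m_t$.

Rank $0$ is handled by the double counting argument of~\cite[Lemma~3.2]{BHSU}.

\begin{lemma}\label{le:rank0}
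If the apex of a cone of rank $0$ survives to time $t$ in it, then the cone has at least $M_{f,0}(t)$ initially uninfected sites within distance $d$ of the apex. If also $f\geq1$, $t\geq2$, and a neighbour of the apex in a constrained direction survives to time $t-1$, then there is at least one more such site.
\end{lemma}

\begin{proof}
Let $S_j$ be the set of sites at distance $j$ from the apex that are uninfected at time $t-j$. For $j<t$, a site of $S_j$ has at least $h+2f-j$ out-neighbours, and all but at most $r-1=f+h$ of them are in $S_{j+1}$. A site of $S_{j+1}$ has at most $j+1$ neighbours in $S_j$. So $(j+1)|S_{j+1}|\geq(f-j)|S_j|$, and $|S_j|\geq\binom fj$ for $j\leq t$. These numbers sum to $M_{f,0}(t)$. A neighbour of the apex in a constrained direction has $h+2f$ out-neighbours. So under the extra hypothesis $2|S_2|\geq(f-1)|S_1|+1$, and $|S_2|>\binom f2$.
\end{proof}

We would like to split a cone of rank $1$ into $2^f$ orthants with surviving apexes. This can fail only if the uninfected sites are locally confined to a hyperplane, which is very unlikely. Let $R$ be a cone of rank $1$ with apex $0$. Let $E_J$ be the event that, for some $(r-1)$-dimensional orthant in $R$ with apex in $B_{rJ}$, the apex survives to time $J-1$ in that orthant under the $(r-2)$-neighbour rule. If $r=2$, let $E_J$ be the impossible event.

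\begin{lemma}\label{le:split}
If $J\geq K$, then $\Phi(E_J)\leq q^{cJ^2}$. If $E_J$ fails and $0$ survives to time $t\geq rJ$ in $R$, then $R$ contains $2^f$ disjoint $r$-dimensional orthants, one for each choice of directions in the free coordinates, whose apexes lie in $B_{rJ}$ and survive to time $t-rJ$ in $R$.
\end{lemma}

\begin{proof}
Let $r\geq3$, and let $x_0,\dots,x_{J-1}$ be a protected path in $\N^{r-1}$ for the $(r-2)$-neighbour rule. The sets $(x_j+\N^{r-1})\setminus(x_{j+1}+\N^{r-1})$ are disjoint orthants of dimension $r-2$, and $x_j$ survives to time $J-1-j$ in the $j$th of them. By Lemma~\ref{le:crude},
\[
\Phi(E_J)\leq J^Cr^J\prod_{j=1}^{J-1}a_{r-2}(j)\leq q^{cJ^2}.
\]

Now suppose that $E_J$ fails, and run the process on $R$. Let $R'\subset R$ be a cone of rank $1$ with a free coordinate $i$, whose apex $y\in B_{rJ}$ is uninfected at time $s\geq J$. Choose an $(r-1)$-dimensional orthant $O\subset\{z\in R':z_i=y_i\}$ with apex $y$. Suppose that $z+e_i$ and $z-e_i$ were infected at time $s-J$ for all $z\in O\cap B_{J-1}(y)$. From then on, each such $z$ would need only $r-2$ infected neighbours in $O$. Since $E_J$ fails, $y$ would be infected by time $s$.

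So some site $y'=z+\sigma e_i$ of this kind is uninfected at time $s-J$. Consider the cones with apexes $y'$ and $y$ that point in directions $\sigma$ and $-\sigma$ in coordinate $i$, and otherwise have the same directions as $R'$. They are disjoint subsets of $R'$. Their apexes lie in $B_J(y)$ and are uninfected at time $s-J$. Starting from $R$, we carry out this splitting for each of the $f\leq r$ free coordinates in turn.
\end{proof}

The recursion in the next proof is a probabilistic form of the division into half-spaces and hyperplanes that underlies the extremal theorems of~\cite{BHSU,BSU}.

\begin{theorem}\label{th:cone}
For every cone of rank $k\geq1$ and all $t\geq0$,
\[
u_{f,k}(t)\leq q^{M_{f,k}(t)}\exp\bigl(K(t+1)^{k-1}\bigr).
\]
\end{theorem}

\begin{proof}
Put $v_{f,k}(t)=u_{f,k}(t)q^{-M_{f,k}(t)}$, so that $v_{f,k}(0)\leq1$. Suppose that $0$ survives to time $t\geq1$ in $R=\Z^f\times\N^h$. Then at least $2f+h-(r-1)=f+k$ of its neighbours survive to time $t-1$. If one of them is $\sigma e_i$ with $i$ free, divide $R$ into the cones $\{\sigma z_i\leq0\}$ and $\{\sigma z_i\geq1\}$. Otherwise choose one of them, say $e_i$, and divide $R$ into $\{z_i\geq1\}$ and $\{z_i=0\}$. By~\eqref{eq:M},
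\begin{equation}\label{eq:rec}
v_{f,k}(t)\leq2f\,v_{f-1,k}(t)\,v_{f-1,k}(t-1)+h\,v_{f,k}(t-1)\,v_{f,k-1}(t),
\end{equation}
where a term with coefficient zero is omitted. Let $q_1>0$ be a small constant.

\emph{Case} 1: $k=1$ and $q\leq q_1$. We use induction on $f$, starting from Theorem~\ref{th:orthant}. Let $f\geq1$. By Lemma~\ref{le:rank0}, $v_{f,0}\leq C$, so $v_{f,1}(1)\leq e^K$. In the second alternative above, at least two neighbours in constrained directions survive to time $t-1$, and one of them lies in $\{z_i=0\}$. So for $t\geq2$, Lemma~\ref{le:rank0} allows us to replace $v_{f,0}(t)$ in~\eqref{eq:rec} by $Cq$. If $q_1$ is small enough, this gives $v_{f,1}(t)\leq e^K+v_{f,1}(t-1)/2$. Hence $v_{f,1}(t)\leq2e^K$ for all $t$.

\emph{Case} 2: $k=1$ and $q>q_1$. Let $J_0\leq K$ be large enough for Lemma~\ref{le:split}. Let $J\geq J_0$ be least such that $E_J$ fails or $4rJ>t$. If $J>J_0$, then $E_{J-1}$ occurs.

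Suppose that $4rJ\leq t$. In each orthant given by Lemma~\ref{le:split}, follow a protected path for $3rJ$ steps, and translate the orthant so that its apex is the site reached. We obtain $2^f$ disjoint orthants whose apexes lie in $B_{4rJ}$ and survive to time $t-4rJ$. Their sites have norm at least $2rJ$, so $E_{J-1}$ does not depend on them. By Theorem~\ref{th:orthant},
\[
u_{f,1}(t)\leq\sum_{J\geq J_0}J^Cw_J\bigl(e^Kq^{t-4rJ}\bigr)^{2^f},
\]
where $w_{J_0}=1$ and $w_J=q^{c(J-1)^2}$ for $J>J_0$. This also accounts for the possibility that $4rJ>t$, since the last factor then exceeds $1$. As $1/q\leq C$, the sum is at most $e^Kq^{2^f(t+1)}$. Finally, $M_{f,1}(t)\leq2^f(t+1)$.

\emph{Case} 3: $k\geq2$. By induction on $k$ and then on $f$, we may assume that $\log v_{f-1,k}(t)\leq K_1(t+1)^{k-1}$ and $\log v_{f,k-1}(t)\leq K_1(t+1)^{k-2}$ whenever these terms occur. Let $K_2=2K_1+\log(2d)$. Since $(t+1)^{k-1}-t^{k-1}\geq(t+1)^{k-2}$, it follows from~\eqref{eq:rec} by induction on $t$ that $\log v_{f,k}(t)\leq K_2(t+1)^{k-1}$.
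\end{proof}

With $\eta=0$, this proves the upper bound in Theorem~\ref{th:tail}(i). The lower bound is the probability that $P_t$ is vacant.

\subsection{Typical surviving configurations}\label{se:stab}

In this subsection $r=d$ and $\eta=0$. A \emph{column of length $\ell$} is an image of
\[
\Gamma_\ell=[1,\ell]\times Q,\qquad\text{where }Q=\{0,1\}^{d-1},
\]
under a symmetry of $\Z^d$. Given $t$, we set
\[
w=\lfloor2^{-d-10}t\rfloor,\qquad s=2^{d+2}w\leq t/256,\qquad\ell_0=2t-6w.
\]
We call a quantity \emph{negligible} if, for some $c$ and $K$, its absolute value is at most $q^{m_t+ct}$ for all $t\geq K$. Replacing $m_t$ by $2^dt$ here makes no difference. A negligible quantity remains so when it is multiplied by $e^Kt^C$.

The following theorem plays the part of the stability theorem of~\cite{BHSU}.

\begin{theorem}\label{th:stab}
The probability that $0\notin A_t$, but no vacant column of length $\ell_0$ contains $0$, is negligible.
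\end{theorem}

\begin{proof}
We discard three events of negligible probability and then argue deterministically. Suppose that $0\notin A_t$. Let $J=\lfloor2^{-d-5}w/d\rfloor$ and $t'=t-dJ$. First discard $E_J$. Lemma~\ref{le:split} then gives $2^d$ disjoint orthants, one for each $\sigma\in\{\pm1\}^d$, whose apexes $z_\sigma\in B_w$ are uninfected at time $t'$. Take a protected path in each.

Next, discard the event that one of these paths leaves the axes of its orthant during its first $t-2w$ steps. Arguing as for~\eqref{eq:ab} and using Theorem~\ref{th:orthant}, we see that this has probability at most
\[
t^Ca(t')^{2^d-1}\sum_{j\leq t-2w}q^jb(t'-j)\leq e^Kt^Cq^{2^dt'+w/10}.
\]
This is negligible because $2^ddJ\leq w/32$. We are left with $2^d$ disjoint vacant segments
\[
\{z_\sigma+jv_\sigma:\ 0\leq j\leq t-2w\},\qquad v_\sigma\in\{\sigma_1e_1,\dots,\sigma_de_d\}.
\]
Their sites with $j\leq t/4+w$ are uninfected at time $\lfloor t/2\rfloor$. Let $Z$ be the union of the segments.

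For each of the at most $t^C$ possible sets $Z$, consider the following two properties.
\begin{itemize}
\item[(a)] If $x\in B_t$ is the apex of a $d$-dimensional orthant $O$ with $O\cap B_s(x)\cap Z=\emptyset$, then $x$ does not survive to time $s$ in $O$, and so $x\in A_s$.
\item[(b)] No segment of $s$ sites in $B_t\setminus Z$ is vacant.
\end{itemize}
They depend only on $A\setminus Z$, and they fail with probability at most $e^Kt^Cq^s$. Since $|Z|+s\geq2^dt+w$, we may discard the event that they fail for some vacant $Z$.

We now show that the segments form a column. For a finite set $Y\subset\Z^{d-1}$ and $\tau\in\{\pm1\}^{d-1}$, call $y\in Y$ \emph{$\tau$-extreme} if the orthant with apex $y$ and directions $\tau$ contains no other point of $Y$. The orthant with directions $\tau$ at any point of $Y$ contains a $\tau$-extreme point.

Suppose that some segment has direction $e_1$, say. Let $Y$ be the set of $y$ such that the line $\Z\times\{y\}$ contains a segment with this direction. Different segments give different points of $Y$. Let $y$ be $\tau$-extreme and let $t/8\leq j\leq t/4$. The segments with other directions lie in $\{x_1\leq w\}$. So by~(a), the $d-1$ sites $(j,y+\tau_ie_i)$ are in $A_s$. As $(j,y)\notin A_{s+1}$, the sites $(j,y-\tau_ie_i)$ are not in $A$. By~(b), $y-\tau_ie_i\in Y$ for every $i$.

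It follows that no point is extreme for two different $\tau$, so $|Y|\geq2^{d-1}$. If equality holds, then each $\tau$ has a unique extreme point, which must be a corner of the smallest box containing $Y$. So $Y$ is the set of corners of this box. Since it contains the points $y-\tau_ie_i$, it is a translate of $Q$.

There are only $2^d$ segments, so at most two directions occur. Every $\sigma$ agrees with one of them, so there are exactly two and they are opposite. Say they are $\pm e_1$, and let $Y^\pm$ be the corresponding translates of $Q$.

Let $y$ be $\tau$-extreme in $Y^+\cup Y^-$, and let $I=\{(j,y):|j|\leq t/8\}$. By~(a), each site of $I$ has $d-1$ neighbours outside $\Z\times\{y\}$ that are in $A_s$. If $I$ met $A$, it would therefore be fully infected by time $s+t/4$. But it contains a site of $Z$ that is uninfected at time $\lfloor t/2\rfloor$. So $I$ is vacant, and~(b) gives $y\in Y^+\cap Y^-$.

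If $Y^+\neq Y^-$, then for some $\tau$ the maximum of $\tau\cdot y$ is larger on $Y^+$ than on $Y^-$. This gives an extreme point outside $Y^-$, a contradiction. Hence $Y^+=Y^-$, all its points are extreme, and $[-t+3w,t-3w]\times Y^+$ is vacant. This column contains the origin, since otherwise some orthant with apex $0$ would miss $Z$, contrary to~(a).
\end{proof}

\subsection{Sparse initial sets}

We also need a lower bound on survival for small $p$. Here $r$ is arbitrary and $\eta=0$.

\begin{lemma}\label{le:slow}
Let $0<\eps<\lambda$ and $N=\lfloor\Lambda(\lambda-\eps)\rfloor$. For the process on $\Z^d$, we have $\P([N]^d\subset A_N)\to0$ as $p\to0$.
\end{lemma}

\begin{proof}
If $[N]^d\subset A_N$, then the process on $R=[1-N,2N]^d$ also fills $[N]^d$. Enlarge $[N]^d$ to $R$ by adding $2dN$ faces in a fixed order. Each face is a $(d-1)$-dimensional box with sides at least $N$. If every face percolates under the $(r-1)$-neighbour rule, then $R$ percolates.

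A site that is never infected in a face survives to time $\lfloor N/2\rfloor$ in some $(r-1)$-dimensional orthant. So some face fails with probability at most $CN^da_{r-1}(\lfloor N/2\rfloor)$. Now $a_1(t)=q^{t+1}$. For $r\geq3$, Lemma~\ref{le:crude} and~\eqref{eq:L0}, applied with $r-1$ in place of $r$, give $a_{r-1}(t)\leq q^{ct}$ for $t\geq\exp_{(r-2)}(C/p)$. Hence the probability that some face fails tends to $0$. So does the probability that $R$ percolates, by Theorem~\ref{th:sharp}.
\end{proof}

\section{Proofs of main results}\label{se:proofs}

We return to the setting and notation of Section~\ref{se:stab}. For fixed $p$, the sites that are uninfected at time $t$ come in clumps, so we count columns rather than sites. A vacant column is \emph{maximal} if neither of the two cross-sections that would extend it is vacant. Let $\pi_t(\ell)$ be the probability that $\Gamma_\ell$ is a maximal vacant column and $\Gamma_\ell\not\subset A_t$. Set
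\[
\nu(t)=d\sum_{\ell=\ell_0}^{3t}\pi_t(\ell).
\]

A site lies in at most $d2^{d-1}$ maximal vacant columns, and the probability that it lies in a vacant column of length $3t$ is negligible. Since $\rho(t)\geq q^{m_t}$, Theorem~\ref{th:stab} and translation invariance give
\begin{equation}\label{eq:nurho}
\rho(t)/(Ct)\leq\nu(t)\leq C\rho(t)\qquad\text{for }t\geq K.
\end{equation}

Let $\Gamma$ and $\Gamma'$ be columns of lengths at least $\ell_0$ and $t$ that are either disjoint or not contained in a common column. If they are parallel, at least half of $\Gamma'$ lies outside $\Gamma$. If not, they share at most $2^d$ sites. In both cases, for $t\geq K$,
\begin{equation}\label{eq:two}
|\Gamma\cup\Gamma'|\geq(2^d+1/2)t.
\end{equation}

\begin{lemma}\label{le:theta}
There is a number $\theta(p)$ such that $\nu(t)-\theta(p)q^{m_t}$ is negligible.
\end{lemma}

\begin{proof}
It suffices to show that $\nu(t+1)-q^{2^d}\nu(t)$ is negligible, because the increments of $\nu(t)q^{-m_t}$ are then at most $q^{ct}$ for $t\geq K$.

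Clearly $\pi_t(\ell)$ is negligible for $\ell\geq3t$. It is also negligible for $t\leq\ell<\ell_0$. Indeed, by Theorem~\ref{th:stab} we may assume that $\Gamma_\ell$ meets a vacant column of length $\ell_0$, and then~\eqref{eq:two} applies because $\Gamma_\ell$ is maximal. So it is enough to prove that
\begin{equation}\label{eq:insert}
\pi_{t+1}(\ell+2)-q^{2^d}\pi_t(\ell)\quad\text{is negligible, uniformly for }2t-7w\leq\ell\leq3t+1.
\end{equation}

Condition $A$ on the event that $\Gamma_\ell$ is a maximal vacant column, which has probability $q^{2^{d-1}\ell}(1-q^{2^{d-1}})^2$. Form $A'$ by inserting two new hyperplanes after $\{x_1=\lfloor\ell/2\rfloor\}$, each independently random and conditioned so that its copy of $Q$ is vacant. Then $A'$ has the corresponding conditional law for $\ell+2$.

Each site outside $\Z\times Q$ is the apex of an orthant that avoids $\Z\times Q$, and so is unaffected by the conditioning. Hence, with probability at least $1-e^Ktq^s$, all such sites adjacent to $[0,\ell+1]\times Q$ are in $A_s$, and the same holds for $A'$ with $\ell+2$. Suppose that this is so. We claim that $A'$ fills $\Gamma_{\ell+2}$ exactly one step later than $A$ fills $\Gamma_\ell$. Since $2^{d-1}\ell+s\geq2^dt+w$, this will prove~\eqref{eq:insert}.

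A site of $\Z\times Q$ outside $A$ cannot be infected until it has an infected neighbour in $\Z\times Q$. In $[0,\ell+1]\times Q$, from time $s$ onwards, one such neighbour is enough. Let $v=s+d$ and $S=A_v\cap([0,\ell+1]\times Q)$. It follows that $S=S^-\cup S^+$, where
\[
\{0\}\times Q\subset S^-\subset[0,v]\times Q\quad\text{and}\quad\{\ell+1\}\times Q\subset S^+\subset[\ell+1-v,\ell+1]\times Q,
\]
and that each $x\in\Gamma_\ell\setminus S$ is infected at time $v+\operatorname{dist}(x,S)$. For $v\leq j\leq\ell+1-v$ and $y\in Q$, we have
\[
\operatorname{dist}((j,y),S)=\min\{\alpha^-(y)+j,\ \alpha^+(y)-j\},
\]
where $\alpha^-(y)\in[-v,0]$ depends only on $S^-$, and $\alpha^+(y)\in[\ell+1-v,\ell+1]$ depends only on $S^+$. For other $j$ the distance is at most $v$. So $\Gamma_\ell$ becomes full at time
\[
v+\max_{y\in Q}\bigl\lfloor(\alpha^-(y)+\alpha^+(y))/2\bigr\rfloor.
\]
The sets $S^\pm$ are determined by the hyperplanes within distance $2v$ of the two ends. So for $A'$ they are $S^-$ and $S^++2e_1$. This adds $2$ to $\alpha^+$, and the claim follows.
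\end{proof}

By Lemma~\ref{le:theta}, \eqref{eq:nurho} and Theorem~\ref{th:cone},
\begin{equation}\label{eq:theta}
\frac1{Ct}\leq\frac{\rho(t)q^{-m_t}}{Ct}\leq\theta(p)\leq e^K\qquad\text{for all }t\geq K.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We take $t_0=L^C$ for a sufficiently large integer $C$. For each column $\Gamma$ in $\T_n^d$ with length in $[\ell_0,3t]$, let $X_\Gamma$ indicate that $\Gamma$ is a maximal vacant column and $\Gamma\not\subset A_t$. Let $X=\sum_\Gamma X_\Gamma$ and $\mu_0=\theta(p)n^dq^{m_t}$. As $n\geq20t$, the mean of $X$ is $\mu=n^d\nu(t)$. By Lemma~\ref{le:theta} and~\eqref{eq:theta}, $|\mu/\mu_0-1|\leq q^{ct}$.

The variable $X_\Gamma$ is independent of the family of all $X_{\Gamma'}$ with $\operatorname{dist}(\Gamma,\Gamma')>2t$. Two distinct maximal vacant columns satisfy~\eqref{eq:two}. So the sum in Theorem~\ref{th:stein} is at most $n^dt^Cq^{(2^d+1/2)t}$, while $\mu\geq n^dq^{m_t}/(Ct)$. Therefore
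\[
\bigl|\P(X=0)-e^{-\mu_0}\bigr|\leq q^{ct}.
\]
If $T\leq t$, then $X=0$. By Theorem~\ref{th:stab}, $\P(X=0,\,T>t)$ is at most $n^d$ times a negligible quantity, and so it is at most $\mu_0q^{ct}$. Hence
\[
0\leq\P(X=0)-\P(T\leq t)\leq\min\{\mu_0q^{ct},\ e^{-\mu_0}+q^{ct}\}\leq2q^{ct/2}.
\]
This proves~\eqref{eq:main}.

The first statement in~(i) follows from~\eqref{eq:theta}, as $L$ is non-increasing. For the second, fix $t=t_0(1/2)$, let $p\to1$, and take $n=\lceil q^{-m_t/d}\rceil$. Then $n^dq^{m_t}\to1$, and comparing~\eqref{eq:main} with Theorem~\ref{th:fixed} gives $\theta(p)\to d^32^{d-1}$.

For~(ii), we have $\log\theta\leq t_0$ by~\eqref{eq:theta}, and~\eqref{eq:L0} gives the required upper bound on $t_0$. It remains to bound $\theta$ from below. Let $N$ be as in Lemma~\ref{le:slow}, so that $\rho(N)\geq1/(2N^d)$ for small $p$. Suppose that $[-t_0,t_0]\times Q$ is vacant and that the $2^d$ sites at its two ends are uninfected at time $N$. Then the whole column is uninfected at time $N$, and so $0\notin A_t$ for $t=t_0+N$. By Harris's inequality,
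\[
\rho(t)\geq q^{2^{d-1}(2t_0+1)}\rho(N)^{2^d}\geq q^{m_t-2^d(N-d)}(2N^d)^{-2^d}.
\]
Both $\log t$ and $1/p$ are $N^{o(1)}$. So~\eqref{eq:theta} gives $\log\theta(p)\geq pN\geq\Lambda(\lambda-2\eps)$ for small $p$, as required.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:conj}]
By monotonicity in $p$, we may assume throughout that $n^dq^{m_t}\leq n$. As $m_t=O(\log n)$, this forces $p\geq p_0$ for some $p_0>0$. It also gives $q^{ct}\to0$ if $t\geq1$.

Part~(i) follows from~\eqref{eq:basic} and Theorem~\ref{th:tail}(i). Part~(ii) follows from Theorem~\ref{th:main} when $t\geq t_0(p_0)$, and from~\eqref{eq:basic} when $t$ is bounded. For~(iii), fix $x>0$ and let $n^dq^{m_t}=x$, so that $p\to1$. Then $\P_p(T\leq t)\to\exp(-d^32^{d-1}x)$, by Theorem~\ref{th:main} when $t\geq t_0(1/2)$ and by Theorem~\ref{th:fixed} otherwise. Monotonicity in $p$ now gives~(iii).

Finally, let $p\to0$ very slowly, and let $t$ be least with $n^dq^{m_t}\leq\theta(p)^{-1/2}$. Then $t_0(p)\leq t\leq\min\{\omega(n)\log n,\,n/20\}$ and $n^dq^{m_t}\to0$. But $\theta(p)n^dq^{m_t}\to\infty$, so $\P_p(T\leq t)\to0$.
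\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:gumbel}]
At each integer $t\geq d$, the displayed random variable has distribution function $\exp(-\theta(p)n^dq^{m_t})$. Let $t_1=d\log n/(2^d\log(1/q))$, which tends to infinity. By Theorem~\ref{th:main}, the hypotheses imply that $t_0(p)=o(t_1)$ and $\theta(p)=n^{o(1)}$. So~\eqref{eq:main} holds for $t_1/2\leq t\leq2t_1$, with error at most $n^{-c}$. The two distribution functions are $o(1)$ at the lower end of this range and $1-o(1)$ at the upper end, so monotonicity covers all other $t$.
\end{proof}

\section{The $r$-neighbour model}\label{se:allr}

With $\eta=0$, the scale $L$ is governed by $r$-dimensional slices of $\Z^d$. When $r<d$, these fill much more slowly than $\Z^d$ itself. To obtain the correct scale, we first confine the uninfected sites to a small set $U$ using $d$-dimensional blocks, and then apply Theorem~\ref{th:cone} with $\eta>0$.

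\begin{proof}[Proof of Theorem~\ref{th:range}]
It is enough to prove the bounds for small $\eps$, with $2\eps$ in place of $\eps$. Note that $t_1\to\infty$ and $t_1=n^{o(1)}$. By~\eqref{eq:basic} and the bound $\rho(t)\geq q^{m_t}$, with high probability $T\geq(1-\eps)t_1$. By Lemma~\ref{le:slow}, which applies on the torus because $\Lambda(\lambda-\eps)=o(n)$, with high probability $T\geq\Lambda(\lambda-\eps)$. Since $\eps\Lambda(\lambda-\eps)\geq\Lambda(\lambda-2\eps)$ for small $p$, a convex combination gives the lower bound.

For the upper bound, let $N=\lceil\Lambda(\lambda+\eps)\rceil$ and $\eta=N^{-d}$. By~\eqref{eq:Leta}, $K\leq N^C$. Tile $\Z^d$ with blocks of side $N$, and call a block \emph{bad} if it does not percolate. By Theorem~\ref{th:sharp}, this has probability $\delta=o(1)$. Let $U$ be the union of the blocks in the component of bad blocks that contains the origin.

There are at most $C_1^j$ connected sets of $j$ blocks that contain the origin, where $C_1=C_1(d)$. Given $t$, let
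\[
j_1=\biggl\lceil\frac{m_t\log(1/q)}{\log(1/(C_1\delta))}\biggr\rceil.
\]
The probability that $U$ has at least $j_1$ blocks is at most $(C_1\delta)^{j_1}\leq q^{m_t}$.

Every block that is not bad is full by time $N^d$. So if $0\notin A_{t+N^d}$, then the origin survives to time $t$ from the initial set $A\cup U^c$. For a fixed set $U$ of $j$ blocks, the latter event has probability at most $e^ju_{d,D}(t)$, by the definition of $\Phi$. Theorem~\ref{th:cone} now gives
\[
\rho(t+N^d)\leq q^{m_t}+(eC_1)^{j_1}\exp\bigl(N^C(t+1)^{D-1}\bigr)q^{m_t}.
\]
This is $q^{(1-o(1))m_t}$ if $t\geq N^{C_2}$, where $C_2$ is a large integer constant.

Take $t=\lceil(1+\eps)t_1\rceil+N^{C_2}$, so that $n^d\rho(t+N^d)\to0$. If $t+N^d\leq n/3$, then~\eqref{eq:basic} gives $T\leq t+N^d$ with high probability. Otherwise $n\leq N^C$, and Theorem~\ref{th:sharp} gives $T\leq n^d$ with high probability. In both cases $T\leq(1+\eps)t_1+N^C$. Finally, $N^C\leq\Lambda(\lambda+2\eps)$ if $r\geq3$, and $N^C\leq\Lambda(C')$ for a constant $C'$ if $r=2$.
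\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:tail}]
Part~(i) was proved in Section~\ref{se:survival}. For~(ii), let $\Delta_t=m_{t+1}-m_t=M_{d,D-1}(t+1)$. This is non-decreasing and at least $c(t+1)^{D-1}$. By~\eqref{eq:basic}, part~(i) and the definition of $t_*$,
\[
\P(T>t_*+j)\leq q^{(j-1/2)\Delta_{t_*}}\exp\bigl(K_0(t_*+j+1)^{D-1}\bigr)
\]
for fixed $j\geq1$ and large $n$. If $t_*\geq1$, then also
\[
\P(T<t_*)\leq\exp\bigl(-q^{-\Delta_{t_*-1}/2}/(4t_*)^d\bigr).
\]
Passing to a subsequence, we may assume that $t_*$ is bounded or tends to infinity. In the first case $q\to0$, and both bounds tend to $0$. In the second, since $D\geq2$, both tend to $0$ provided that $c(j-1/2)\log(1/q)\geq2K_0$. This holds for a suitable $j=j_0$. It holds for $j=1$ if $p_0$ is close to $1$, because one value of $K_0$ serves for all $p_0\geq1/2$.
\end{proof}

\begin{remark}
For fixed $p$, the exponent $d-r$ in Theorem~\ref{th:tail}(i) cannot be lowered. Choose $ct^{d-r}$ sites $z$ of $P_t\setminus P_{t-1}$ at mutual distance at least $5$. Suppose that the rest of $P_t$ is vacant, and that for each chosen $z$, either $z\notin A$ or $B_2(z)\setminus P_t$ is vacant. Then $P_{t-1}\cap A_1=\emptyset$, so $0\notin A_t$. Hence $\rho(t)\geq q^{m_t}(1+pq^C)^{ct^{d-r}}$. By~\eqref{eq:basic}, the analogue of Corollary~\ref{co:conj}(i) is therefore false for $r<d$.
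\end{remark}

\section{Further questions and conjectures}\label{se:open}

\emph{Lower thresholds.} For $r<d$ we have not found a limit law. We have proved two-point concentration only when $p$ exceeds a constant that depends on $d$, and we expect that this restriction is unnecessary.

\begin{conjecture}
If $2\leq r<d$ and $p\in(0,1)$ is fixed, then with high probability $T$ takes one of two consecutive values.
\end{conjecture}

\emph{The two-neighbour rule.} For $r=2$, Theorem~\ref{th:range} shows that the relation $T\sim t_1$ breaks down when $p$ is of order $(\log\log n)^{1-d}$, but it does not give the constant. For $d=2$ the constant was found in~\cite{BBS}. To find it for $d\geq3$, one would need the correct power of $N$ in Section~\ref{se:allr}.

\end{document}
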